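\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathptmx,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\ee{{\mathbf e}}
\def\LL{{\mathbb L}}
\def\GG{{\mathcal G}}
\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof.]{\textbf{#1} }{\hfill $\blacksquare$}

\begin{document}
\title{Approximation of the height process with interaction for general branching mechanisms and irregular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rescaled height process of a continuous time branching process with interaction converges in law, for every limiting branching mechanism of infinite variation and arbitrary approximating offspring distributions. The interaction function is only locally Riemann integrable, subject to an upper bound near zero and to the absence of explosion. The convergence holds for the topology of local convergence in measure. It holds for the locally uniform topology under a uniform version of Grey's condition, which is also necessary when the interaction is $O(z)$ at zero. This extends a theorem of Dram\'e and Pardoux, who needed a Brownian component, a particular offspring distribution, and a $\CC^1$ interaction whose derivative is bounded above.
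\end{abstract}

\section{Introduction}
Continuous state branching processes (CSBPs) describe the size of a large population whose members reproduce independently. Lamperti \cite{Lam} identified them as the scaling limits of Galton--Watson (G-W) processes. Their genealogy is coded by the height process of Le Gall and Le Jan \cite{lGlJ}. The natural setting for this process is that of a branching mechanism $\psi$ of infinite variation, and it is continuous exactly when Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$ holds.

For critical and subcritical G-W forests, Duquesne and Le Gall \cite[Chapter 2]{DLG} obtained two limit theorems. Convergence of the population sizes gives convergence of the finite dimensional marginals of the height processes. An additional condition on the extinction times gives functional convergence.

Less is known when the population size $z$ is subject to a nonlinear drift $f(z)$, which models competition or cooperation. The case without jumps was treated by Le, Pardoux and Wakolbinger \cite{LePW} and by Ba and Pardoux \cite{BP}. With jumps, there are two constructions of the genealogy. Berestycki, Fittipaldi and Fontbona \cite{BFF} prune a L\'evy forest, under Grey's condition, for $f$ concave with a nonpositive and locally Lipschitz derivative. Li, Pardoux and Wakolbinger \cite{LiPW} solve a stochastic equation for the height process, assuming that $\psi$ has a Brownian component and a finite mean, that $f\in\CC^1$, and that $f'$ is bounded above. Under these last assumptions, Dram\'e and Pardoux \cite{DP} proved that the discrete height processes converge, for one specific family of offspring distributions. Dram\'e \cite{Dr} gave another approximation in the case without interaction, again with a Brownian component. To our knowledge, \cite{DP} is the most general convergence result with both jumps and interaction.

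The present paper gives counterparts, with interaction, of both limit theorems of \cite{DLG}. Our main result, Theorem \ref{main} in Section \ref{sec4}, goes beyond \cite{DP} in three ways.
\begin{itemize}
\item The height processes converge in law, for the topology of local convergence in measure, for every $\psi$ of infinite variation and every sequence of offspring distributions attracted by $\psi$. Neither a Brownian component nor a finite mean is needed.
\item The convergence is locally uniform under a uniform Grey condition $({\bf G})$. If $f(z)=O(z)$ at $0$, this condition is necessary as well.
\item The function $f$ need only be locally Riemann integrable, with $f(0)=0$. Apart from the absence of explosion, the only restriction is an upper bound near $0$, which holds whenever $f(z)\le\theta z$ there. For the forests of \cite{DP} it holds for every continuous $f$. For their analogues with $\psi(\lambda)=\lambda^\alpha$, $1<\alpha<2$, it holds if $f^+(z)=o(z^{2-\alpha})$, and the uniform convergence can fail with any smaller exponent.
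\end{itemize}
The limit is constructed in the course of the proof, and it satisfies a Ray--Knight theorem. We do not derive a stochastic equation for it.

The change of measure used in \cite{DP,LiPW} needs both a Brownian component and a derivative of $f$. We work instead with the flow of subpopulation sizes of Dawson and Li \cite{DaLi}, and we recover the time at which an individual is explored as the area lying to its left. This idea is due to T\'oth and Werner \cite{TW}. It was turned into a method for proving functional limit theorems for self-interacting random walks by Kosygina and Peterson \cite{KP} and by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}; see also A\"id\'ekon, Hu and Shi \cite{AHS} for flows of Brownian local times. Our key estimate, Proposition \ref{coal}, shows that neighbouring lines of the discrete flow coalesce quickly, whatever the regularity of $f$. It uses a change of scale in the manner of Zvonkin \cite{Zv}, which can be controlled because the derivative of a harmonic function solves an equation associated with an increasing process.

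The paper is arranged as follows. Section 2 defines the limiting objects. Section 3 introduces the discrete model and our assumptions, and proves the convergence of the flow. Section 4 deals with the height process, and ends with two examples concerning the assumptions on $f$. The Appendix collects the general results which we use.

We write $\R_+=[0,\infty)$, $[x]$ for the integer part of $x$, $|A|$ for the Lebesgue measure of $A$, and $\ee(w)=e^{-w}-1+w$. The space $\CC(\R_+)$ carries the locally uniform topology and $\DD(\R_+)$ the Skorohod topology. Finally, $\LL$ is the Polish space of classes of Borel functions from $\R_+$ to $\R_+$, with the topology of convergence in measure on bounded intervals.

\section{The height process of a CSBP with interaction}
\subsection{The flow of population sizes}
Let $b\in\R$, $c\ge0$, let $\mu$ be a measure on $(0,\infty)$ with $\int(1\wedge z^2)\mu(dz)<\infty$, and set
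\[\psi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z\1_{\{z\le1\}})\mu(dz).\]
We assume throughout that $\psi$ has infinite variation:
\[({\bf H}):\quad c>0\quad\text{or}\quad\int_0^1z\,\mu(dz)=\infty.\]
Equivalently, $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. The interaction is a Borel function $f:\R_+\to\R$ such that
\begin{equation}\label{hypf}
f(0)=0,\qquad f\text{ is locally bounded and continuous at almost every point}.
\end{equation}
Let $W$ be a white noise on $(0,\infty)^2$, $M$ an independent Poisson random measure with intensity $ds\,\mu(dz)\,du$, and $\overline M$ its compensated version. For $r,v\ge0$ we consider, for $t\ge r$, the equation
\begin{equation}\label{sde}
\begin{split}
X_t={}&v+\int_r^t\big(f(X_s)-bX_s\big)ds+\sqrt{2c}\int_r^t\int_0^{X_s}W(ds,du)\\
&+\int_r^t\int_{(0,1]}\int_0^{X_{s-}}z\,\overline M(ds,dz,du)+\int_r^t\int_{(1,\infty)}\int_0^{X_{s-}}z\,M(ds,dz,du).
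\end{split}
\end{equation}
Solutions are required to be nonnegative, and to vanish from the first time at which $X_t$ or $X_{t-}$ is zero. Under the assumptions of Section \ref{model}, Proposition \ref{flow} will provide a unique strong solution $X_{r,\cdot}(v)$, jointly measurable in $(r,v,\omega)$. We call it the \emph{line} from $(r,v)$, and we extend it by the constant $v$ before time $r$. We set
\[X_{r,t}(\infty)=\sup_{n\ge1}X_{r,t}(n),\qquad X_t(v)=X_{0,t}(v),\qquad I_r(v)=\int_r^\infty X_{r,t}(v)dt,\]
and call $I_r(v)\in[0,\infty]$ the \emph{area} of the line.

\subsection{The height process}
We think of $(a,u)$ as the individual alive at time $a$ who has a mass $u$ on its left. The population issued from an initial mass $x\in(0,\infty]$ is
\[\Gamma_x=\{(a,u):a>0,\ 0<u<X_a(x)\}.\]
A left to right exploration reaches $(a,u)$ at time
\begin{equation}\label{tau}
\tau(a,u)=\int_0^a\big|\{v>0:X_{r,a}(v)<u\}\big|\,dr+I_a(u)\in[0,\infty].
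\end{equation}
By a \emph{height process} of this population we mean a random element $H^x$ of $\LL$ such that a.s., for all Borel $\Phi:\R_+^2\to\R_+$ with $\Phi(\cdot,0)=0$,
\begin{equation}\label{defH}
\int_0^\infty\Phi(s,H^x(s))ds=\xi^x_\Phi:=\int_{\Gamma_x}\Phi(\tau(a,u),a)\,da\,du,
\end{equation}
with the convention $\Phi(\infty,\cdot)=0$. This identity determines $H^x$. The existence of $H^x$ is part of Theorem \ref{main}.

\section{Approximation of the flow}
\subsection{The discrete population}\label{model}
For $N\ge1$, let $q_N(k)\ge0$, $k\in\{-1,1,2,\dots\}$, be summable rates. We set
\[\nu_N=N\sum_kq_N(k)\delta_{k/N},\qquad\psi_N(\lambda)=\int(e^{-\lambda z}-1)\nu_N(dz),\qquad d^N_i=N\Big[f\Big(\frac iN\Big)-f\Big(\frac{i-1}N\Big)\Big].\]
Individuals have mass $1/N$ and are ranked from left to right. To each rank $i\ge1$ and each $k$ we attach an independent Poisson clock of rate
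\[q_N(k)+\1_{\{k=1\}}(d^N_i)^++\1_{\{k=-1\}}(d_i^N)^-.\]
When it rings, the individual of rank $i$ is replaced by $k+1$ children, who take its place in the order. This is the interaction considered in \cite{BP,DP}.

The discrete line $X^N_{r,\cdot}(v)$ equals $[Nv]/N$ up to time $r$. Afterwards it jumps by $k/N$ whenever a clock $(i,k)$ with $i\le NX^N_{r,t-}(v)$ rings. Thus it is the mass of the descendants of the first $[Nv]$ individuals at time $r$. Lines do not cross, and they stay together once they meet. We define $X^N_t(v)$, $I^N_r(v)$, $\Gamma^N_x$, $\tau^N$ and $\xi^{N,x}_\Phi$ by the formulas of Section 2. Each line is a Markov chain on $E_N=\{0,1/N,2/N,\dots\}$, absorbed at $0$, with generator
\begin{align*}
\GG_Nh(y)={}&y\int[h(y+z)-h(y)]\nu_N(dz)\\
&+B_N(y)[h(y+\tfrac1N)-h(y)]+D_N(y)[h(y-\tfrac1N)-h(y)],
\end{align*}
where $B_N(y)=\sum_{i\le Ny}(d_i^N)^+$ and $D_N(y)=\sum_{i\le Ny}(d_i^N)^-$. Note that $B_N-D_N=Nf$ on $E_N$.

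Together with $({\bf H})$ and \eqref{hypf}, the next three assumptions are in force everywhere except in Section \ref{sharp}.
\begin{itemize}
\item[$({\bf A})$] $\psi_N(\lambda)\to\psi(\lambda)$ for every $\lambda\ge0$.
\item[$({\bf B})$] For each $\eps>0$ there is $\delta>0$ such that, for all large $N$, $f(z)\le\eps z^2\psi_N(1/z)$ on $[1/N,\delta]$.
\item[$({\bf C})$] Neither the discrete lines nor the solutions of \eqref{sde} explode in finite time.
\end{itemize}
By convexity, $\psi_N(\lambda)/\lambda$ is nondecreasing. Hence, by $({\bf A})$ and $({\bf H})$, for each $L>0$ there is $A>0$ such that
\begin{equation}\label{super}
\psi_N(\lambda)\ge L\lambda\quad\text{for all }\lambda\ge A\text{ and all large }N.
\end{equation}
The uniform Grey condition, which is assumed only where we say so, is
\[({\bf G}):\quad\lim_{A\to\infty}\limsup_{N\to\infty}\int_A^\infty\frac{d\lambda}{\psi_N(\lambda)}=0.\]

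\begin{remark}\label{examples}\rm
By \eqref{super}, $({\bf B})$ holds if $f(z)\le\theta z$ near $0$. By Gronwall's lemma, $({\bf C})$ holds if $f(z)\le\theta(1+z)$, $\int_1^\infty z\,\mu(dz)<\infty$ and $\sum_kkq_N(k)<\infty$.

Suppose now that $\psi(\lambda)=c\lambda^2+\int\ee(\lambda z)\mu(dz)$, with $\int(z\wedge z^2)\mu(dz)<\infty$. Let $0\le\delta_N\to0$ and $\Psi_N(\lambda)=c\lambda^2+\int_{\delta_N}^\infty\ee(\lambda z)\mu(dz)$. The rates used in \cite{DP}, where $c>0$ and $\delta_N$ decreases slowly, are given by
\begin{equation}\label{rates}
\sum_kq_N(k)(s^{k+1}-s)=\frac1N\Psi_N(N(1-s)).
\end{equation}
They satisfy
\[\psi_N(\lambda)=e^{\lambda/N}\Psi_N\big(N(1-e^{-\lambda/N})\big)\ge\Psi_N(\lambda),\]
because $\Psi_N(\lambda)/\lambda^2$ is nonincreasing and $e^w(1-e^{-w})^2\ge w^2$. The equality gives $({\bf A})$. If $c>0$, the inequality gives $({\bf G})$, and also $({\bf B})$ whenever $f$ is continuous at $0$. If $\delta_N=0$, it gives $({\bf G})$ under Grey's condition, and $({\bf B})$ whenever $f^+(z)=o(z^2\psi(1/z))$ as $z\to0$.
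\end{remark}

We say that an event depending on $N$ and $\eta$ is \emph{likely for small $\eta$} if the lower limit in $N$ of its probability tends to $1$ as $\eta\to0$, and similarly for large parameters. When several parameters occur, they are chosen in the order in which they appear, and $N$ is taken large last.

\subsection{Localization and small populations}
Let $K\ge2$ be an integer. Replace every jump $z$ by $z\wedge K$, in both models, and replace $f$ by $f\1_{[0,K]}$. This does not affect a line before it reaches $[K,\infty)$, nor the time at which it does so. We call the result the \emph{bounded case}, and keep the same notation for it. By Proposition \ref{A1}, $({\bf A})$ still holds, $\int z^2\nu_N(dz)$ is bounded, and
\begin{gather*}
m_N:=\int z\,\nu_N(dz)\to m:=-b+\int_{(1,\infty)}z\,\mu(dz),\\
\varphi_N(\lambda):=\int\ee(\lambda z)\nu_N(dz)\to\varphi(\lambda):=c\lambda^2+\int\ee(\lambda z)\mu(dz).
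\end{gather*}
The function $\varphi_N$ differs from the original $\psi_N$ by $O(1+\lambda)$, uniformly in $N$. By \eqref{super}, we may therefore replace $\psi_N$ by $\varphi_N$ in \eqref{super}, $({\bf B})$ and $({\bf G})$. The ratio $\varphi_N(\lambda)/\lambda$ is nondecreasing. Moreover $f$ is now Riemann integrable with compact support, so that
\begin{equation}\label{riem}
\frac1{N^2}\sum_i|d^N_i|=\frac1N\sum_i\Big|f\Big(\frac iN\Big)-f\Big(\frac{i-1}N\Big)\Big|\longrightarrow0.
\end{equation}

\begin{lemma}\label{short}
Let $R,\eta>0$. Uniformly in $v\le R$, the following events are likely for small $\rho$:
\[\sup_{t\le\rho}|X^N_t(v)-v|\le\eta,\qquad\qquad\int_0^\infty[X_t^N(v+\eta)-X^N_t(v)]dt>\rho.\]
\end{lemma}
\begin{proof}
Consider the bounded case with $K>R+\eta$. At $y$, a line has drift $f(y)+m_Ny$, and the bracket of its martingale part grows at rate $y\int z^2\nu_N(dz)+N^{-2}(B_N+D_N)(y)$. Both are bounded for $y\le K$, so Doob's inequality gives the first claim. The second event occurs if the two lines stay within $\eta/4$ of $v$ and $v+\eta$ up to time $3\rho/\eta$.
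\end{proof}

Assumption $({\bf B})$ is used only in the next proof.
\begin{lemma}\label{zero}
Let $\delta,t>0$.

(a) It is likely for small $\eta$ that $\sup_sX^N_s(\eta)\le\delta$ and $I^N_0(\eta)\le\delta$.

(b) Under $({\bf G})$, it is likely for small $\eta$ that $X^N_t(\eta)=0$.
\end{lemma}
\begin{proof}
We may work in the bounded case, and take $\delta<1$ as small as we wish. There is $c_1>0$ such that $(\sqrt{1+w}-1)^2\ge4c_1\ee(w)$ for all $w\ge-1$, since the ratio of the two functions has positive limits at $0$ and $\infty$. Let $V(y)=\sqrt y$. We have
\[V(y+z)-V(y)-zV'(y)=-\tfrac12\sqrt y\,\big(\sqrt{1+z/y}-1\big)^2.\]
By concavity, the interaction contributes at most $f(y)V'(y)$ to $\GG_NV(y)$. Hence, for $\delta$ small, $N$ large and $y\in E_N\cap(0,\delta]$, $({\bf B})$ and \eqref{super} give
\[\GG_NV(y)\le\frac{f(y)+m_Ny-4c_1y^2\varphi_N(1/y)}{2\sqrt y}\le-c_1y^{3/2}\varphi_N(1/y)\le-y.\]
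Write $Y=X^N(\eta)$ and let $\sigma$ be its exit time from $(0,\delta]$. Dynkin's formula yields $\P(\sup Y>\delta)\le\sqrt{\eta/\delta}$ and $\E\int_0^\sigma Y_sds\le\sqrt\eta$. This proves (a).

For $w>0$ we have $\GG_N(V\wedge\sqrt w)(y)\le\1_{\{y\le w\}}\GG_NV(y)$. Also, $y^{3/2}\varphi_N(1/y)\ge w^{3/2}\varphi_N(1/w)/\sqrt2$ for $w/2\le y\le w$. Therefore
\[\E\int_0^\sigma\1_{\{w/2\le Y_s\le w\}}ds\le\frac{\sqrt2\,\sqrt{\eta\wedge w}}{c_1w^{3/2}\varphi_N(1/w)}.\]
Integrating against $dw/w$ on $(0,2\delta]$, we obtain
\[\E\sigma\le\frac{\sqrt2}{c_1\log2}\int_{1/(2\delta)}^\infty\sqrt{1\wedge\eta\lambda}\,\frac{d\lambda}{\varphi_N(\lambda)}.\]
Under $({\bf G})$, this gives $\lim_{\eta\to0}\limsup_N\E\sigma=0$. Together with (a), it proves (b).
\end{proof}

\subsection{Coalescence of the lines}
We first remove the drift by a change of scale which is bi-Lipschitz uniformly in $N$.
\begin{lemma}\label{harm}
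In the bounded case, let $0<\delta<K$. There is $C$ such that, for all large $N$, some function $h$ on $E_N$ satisfies $\GG_Nh=0$ on $E_N\cap[\delta,K]$ and
\[y'-y\le h(y')-h(y)\le C(y'-y)\quad\text{for all }y<y'\text{ in }E_N.\]
\end{lemma}
\begin{proof}
For a function $h$, set $g(y)=N[h(y)-h(y-1/N)]$. For $1\le l\le NK$, let
\[\bar q_N(l)=\sum_{k\ge l}q_N(k),\qquad p_l(y)=\bar q_N(l)+\1_{\{l=1\}}\frac{B_N(y)}{Ny},\qquad\beta_N(y)=m_N+\frac{f(y)}y.\]
Writing each increment of $h$ as a sum of values of $g$, we find
\begin{equation}\label{ladder}
\frac{\GG_Nh(y)}y=\sum_lp_l(y)[g(y+l/N)-g(y)]+\beta_N(y)g(y).
\end{equation}
Summing a geometric series gives
\[\sum_l\bar q_N(l)(1-e^{-\lambda l/N})=m_N+\frac{\psi_N(\lambda)}{N(e^{\lambda/N}-1)}\longrightarrow\frac{\varphi(\lambda)}\lambda.\]
By $({\bf H})$, we can fix $\lambda$ so that this sum exceeds $\sup_{[\delta,K]}|\beta_N|$ for all large $N$. Then, for $y\in E_N\cap[\delta,K]$,
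\begin{equation}\label{barrier}
0<\sum_lp_l(y)e^{-\lambda l/N}\le\sum_lp_l(y)-\beta_N(y)\le\sum_lp_l(y)e^{\lambda l/N}.
\end{equation}
Put $g=1$ outside $[\delta,K]$, and define $g$ on $E_N\cap[\delta,K]$ by the downward recursion
\[g(y)=\frac{\sum_lp_l(y)g(y+l/N)}{\sum_lp_l(y)-\beta_N(y)}.\]
Then \eqref{ladder} vanishes on that set. By \eqref{barrier} and downward induction, $e^{-\lambda(2K-y)}\le g(y)\le e^{\lambda(2K-y)}$ for $y\le2K$. It remains to multiply $g$ by $e^{2\lambda K}$.
\end{proof}

\begin{proposition}\label{coal}
Let $0<\delta<R$ and $t>0$. For $y<y'$ in $E_N\cap[\delta,R]$, set $\Delta_s=X^N_s(y')-X^N_s(y)$, and let $\sigma$ be the first time at which one of these two lines leaves $[\delta,R]$.

(a) For each $\eps>0$ there is $\eta>0$ such that, for all large $N$ and all such $y,y'$,
\[\E(\Delta_t\wedge\eta\,;\,\sigma>t)\le\eps(y'-y).\]
(b) Under $({\bf G})$, there is $C'$ such that, for all large $N$ and all such $y,y'$,
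\[\P(\Delta_t>0,\ \sigma>t)\le C'(y'-y).\]
\end{proposition}
\begin{proof}
Consider the bounded case with $K>R$, and take $h$ and $C$ from Lemma \ref{harm}. The process $Z_s=h(X^N_s(y'))-h(X_s^N(y))$ satisfies $\Delta\le Z\le C\Delta$, and has no drift before $\sigma$. So, for $\lambda>0$, the drift of $1-e^{-\lambda Z}$ before $\sigma$ is
\[-e^{-\lambda Z}\sum_{\text{clocks}}(\text{rate of the clock})\times\ee\big(\lambda\times\text{jump of }Z\big).\]
All terms of the sum are nonnegative. The clocks whose rank lies between the two lines move the upper line alone, by $z$ at a rate at least $\Delta\,\nu_N(dz)$. The corresponding jump of $Z$ has the sign of $z$, and absolute value at least $|z|$. The sum is therefore at least $\Delta\varphi_N(\lambda)\ge Z\varphi_N(\lambda)/C$.

Let $(\lambda_s)_{s\le t}$ solve $\lambda_s'=\varphi_N(\lambda_s)/C$ with $\lambda_t=\lambda$. By the above, $1-e^{-\lambda_sZ_s}$, stopped at $\sigma$, is a nonnegative supermartingale. Hence
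\begin{equation}\label{lap}
\E(1-e^{-\lambda\Delta_t};\sigma>t)\le C\lambda_0(y'-y),\qquad\text{where}\quad\int_{\lambda_0}^\lambda\frac{dw}{\varphi_N(w)}=\frac tC.
\end{equation}
Under $({\bf G})$, $\lambda_0$ is bounded uniformly in $\lambda$ and in large $N$. Letting $\lambda\to\infty$ gives (b).

In general, \eqref{super} gives $\lambda_0\le\max(A,\lambda e^{-Lt/C})$. Take $\lambda=1/\eta$ in \eqref{lap}, and use $w\wedge\eta\le2\eta(1-e^{-w/\eta})$. The left side in (a) is then at most $2C\max(A\eta,e^{-Lt/C})(y'-y)$. We conclude by choosing $L$ large and then $\eta$ small.
\end{proof}

\begin{corollary}\label{merge}
Assume $({\bf G})$ and let $R,t>0$. Uniformly in $v\le R$, it is likely for small $\eta$ that $X^N_t(v+\eta)=X^N_t(v)$.
\end{corollary}
\begin{proof}
For small $\delta<1$ it is likely that $X^N_t(4\delta)=0$, by Lemma \ref{zero}. This deals with $v\le3\delta$. For $3\delta<v\le R$ and $\eta\le\delta$, Lemma \ref{short} makes it likely, for small $t'\le t$, that both lines stay in $[\delta,R+2]$ up to time $t'$. By Proposition \ref{coal}, they do so without meeting with probability at most $C'(\eta+1/N)$.
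\end{proof}

\subsection{Taking the limit in the flow}
In the bounded case, let $\bar\mu(z)=\mu((z,\infty))$. Let $\Sigma$ be a subordinator with drift $c$ and L\'evy measure $\bar\mu(z)dz$. Its Laplace exponent is $\varphi(\lambda)/\lambda$, and its generator is
\[\mathcal Bg(y)=cg'(y)+\int_0^\infty[g(y+z)-g(y)]\bar\mu(z)dz.\]
Since $\P(\Sigma_r\le R)\le e^{\lambda R-r\varphi(\lambda)/\lambda}$ for all $\lambda>0$, $({\bf H})$ shows that the passage times of $\Sigma$ have exponential moments of all orders.

Suppose that $X\ge0$ satisfies \eqref{sde}, with a bounded progressive process $\chi_s$ in place of $f(X_s)$. If $g=h'$ and $g'$ are bounded and continuous, It\^o's formula and Fubini's theorem show that
\begin{equation}\label{ito}
h(X_t)-\int_r^t\big[(\chi_s+mX_s)g(X_s)+X_s\mathcal Bg(X_s)\big]ds\quad\text{is a martingale.}
\end{equation}
This is the continuous form of \eqref{ladder}.

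\begin{lemma}\label{occ}
If $A\subset(0,\infty)$ is a Borel set with $|A|=0$, such a process $X$ a.s.\ spends no time in $A$ after time $r$.
\end{lemma}
\begin{proof}
By inner regularity, we may assume that $A$ is compact. For every $y$, the process $y+\Sigma$ a.s.\ spends no time in $A$. Indeed, if $c>0$ it grows at speed at least $c$. If $c=0$, its L\'evy measure is infinite and absolutely continuous, so that $\Sigma_s$ has a density for $s>0$ \cite[Theorem 27.7]{Sato}.

Take smooth compactly supported functions $\phi_n\downarrow\1_A$, and let $g_n(y)=\E\int_0^\infty\phi_n(y+\Sigma_s)ds$ for $y\ge0$. These functions are smooth, vanish outside a fixed compact set, decrease to $0$, and satisfy $\mathcal Bg_n=-\phi_n$. With $h_n(y)=\int_0^yg_n$, \eqref{ito} and dominated convergence give
\[\E\int_r^tX_s\1_A(X_s)ds\le h_n(v)+\E\int_r^t(\chi_s+mX_s)g_n(X_s)ds\longrightarrow0.\]
\end{proof}

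The next proof combines Zvonkin's transformation with the observation, used by Le Gall \cite{LG} for diffusions, that the maximum of two solutions is a solution. It does not need the continuity assumption in \eqref{hypf}.
\begin{proposition}\label{uniq}
In the bounded case, pathwise uniqueness holds for \eqref{sde}.
\end{proposition}
\begin{proof}
Let $X,Y$ be two solutions starting from $v>0$ at time $r=0$, and let $U=X-Y$.

{\sc Step 1}. As in the argument of Yamada and Watanabe, take convex $\CC^2$ functions $\phi_n$ vanishing on $(-\infty,0]$, with $0\le\phi_n'\le1$, $\phi_n'\to\1_{(0,\infty)}$ and $w\phi_n''(w)\le2/n$. The continuous martingale part of $U$ has bracket $2c\int|U_s|ds$, and $U$ jumps by $z\,\mathrm{sign}(U_{s-})$ at rate $|U_{s-}|\mu(dz)$. By It\^o's and Taylor's formulas,
\[\E\Big|\phi_n(U_t)-\int_0^t\phi_n'(U_{s-})dU_s\Big|\le\frac tn\Big(2c+\int z^2\mu(dz)\Big).\]
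Thus $U_t^+=\int_0^t\1_{\{U_{s-}>0\}}dU_s$. It follows that $X\vee Y=Y+U^+$ and $X\wedge Y=X-U^+$ both satisfy \eqref{sde}.

{\sc Step 2}. Let $0<\delta<v<R$, and let $\sigma$ be the first time at which $X$ or $Y$ leaves $(\delta,R)$. Put $\beta(y)=m+f(y)/y$. Choose uniformly bounded smooth functions $\beta_n$, vanishing on $[R+1,\infty)$, which converge to $\beta$ a.e.\ on $[\delta,R]$. Define
\[g_n(y)=\E\exp\int_0^\infty\beta_n(y+\Sigma_s)ds,\qquad y\ge0.\]
Thanks to the exponential moments of the passage times, $g_n$ is smooth with bounded derivatives, and $C^{-1}\le g_n\le C$ with $C$ independent of $n$. By the Feynman--Kac formula, $\mathcal Bg_n=-\beta_ng_n$. We apply \eqref{ito} with $g=g_n$ to $X\vee Y$ and to $X\wedge Y$, and subtract:
\[C^{-1}\E|U_{t\wedge\sigma}|\le CR\ \E\int_0^{t\wedge\sigma}\big(|\beta-\beta_n|(X_s)+|\beta-\beta_n|(Y_s)\big)ds.\]
The right side tends to $0$ by Lemma \ref{occ} and dominated convergence. So $X=Y$ up to $\sigma$. Since both processes are absorbed at $0$, the result follows by letting $\delta\to0$ and $R\to\infty$.
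\end{proof}

\begin{proposition}\label{flow}
Equation \eqref{sde} has a unique strong solution. If $(r^N_j,v^N_j)\to(r_j,v_j)$ for $1\le j\le n$, then
\[\big(X^N_{r^N_j,\cdot}(v^N_j),I^N_{r_j^N}(v^N_j)\big)_{j\le n}\Longrightarrow\big(X_{r_j,\cdot}(v_j),I_{r_j}(v_j)\big)_{j\le n}\quad\text{in }(\DD(\R_+)\times[0,\infty])^n.\]
The limiting lines have a jointly measurable version, and two given lines a.s.\ do not cross once both have started.
\end{proposition}
\begin{proof}
{\sc Step 1}. We begin with the bounded case. Let $Y^N$ be the vector of the $n$ lines, and $Q^{N,j}_t=\int_0^t\1_{\{s>r^N_j\}}f(Y^{N,j}_s)ds$. The drifts and bracket rates computed in Lemma \ref{short} are at most $C(1+y)$ in absolute value, and the $Q^{N,j}$ are uniformly Lipschitz. By Gronwall's lemma and Aldous's criterion, $(Y^N,Q^N)$ is tight in the Skorohod space of $\R^{2n}$-valued paths. Let $(Y,Q)$ be a limit point.

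Let $F\in\CC_c^\infty(\R^n)$. By Taylor's formula and \eqref{riem}, the interaction contributes
\[\sum_j\1_{\{t>r_j^N\}}f(y_j)\partial_jF(y)+o(1)\]
to the generator of $Y^N$ applied to $F$, uniformly in $y$. By Proposition \ref{A1}, the rest of that generator is bounded and converges uniformly in $y$, for $t\notin\{r_1,\dots,r_n\}$, to
\[\mathcal L_tF(y)=\int_0^\infty\Lambda\big[z\mapsto F(y+z\,\iota(t,u,y))-F(y)\big]du,\qquad\iota(t,u,y)=(\1_{\{t>r_j,\,u\le y_j\}})_{j\le n}.\]
Consequently, in the filtration of $(Y,Q)$,
\begin{equation}\label{mp}
F(Y_t)-\int_0^t\mathcal L_sF(Y_s)ds-\sum_j\int_0^t\partial_jF(Y_s)dQ^j_s\quad\text{is a martingale.}
\end{equation}
By Proposition \ref{A2}, all the $Y^j$ satisfy \eqref{sde} with the same noise, with $dQ^j_s$ in place of $f(Y^j_s)ds$.

{\sc Step 2}. The set of paths which take a value below $\eta$ and later a value above $\delta$ is open in $\DD(\R_+)$. By the strong Markov property and Lemma \ref{zero}(a), the probability that $Y^j$ belongs to it tends to $0$ with $\eta$. Hence $Y^j$ is absorbed at $0$. By Lemma \ref{occ}, $f$ is continuous at $Y^j_s$ for almost every $s$ between $r_j$ and the absorption time. Skorohod's representation and dominated convergence then give $dQ^j_s=f(Y^j_s)ds$ on that interval. After absorption, both sides of \eqref{sde} are constant. So $Y^j$ solves \eqref{sde}. By Propositions \ref{uniq} and \ref{A3}, it is the unique strong solution, and this determines the law of $Y$.

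{\sc Step 3}. In the general case, the solutions of the bounded cases agree until they reach $[K,\infty)$. By $({\bf C})$, that time tends to infinity with $K$. This gives strong existence and uniqueness. By the Portmanteau theorem, it is likely for large $K$ that the discrete lines stay below $K$ on a given bounded time interval. The convergence of the lines follows.

We turn to the areas. If a discrete line stays above $\eta$ during a time $T$, its area over that period is at least $\eta T$. If it does not, the strong Markov property and Lemma \ref{zero}(a) bound its area after that period. Choosing $\eta$ small and then $T$ large, we get, uniformly in $(r,v)$,
\[\lim_{T\to\infty}\limsup_N\E\Big|e^{-I^N_r(v)}-\exp\Big(-\int_r^{r+T}X^N_{r,t}(v)dt\Big)\Big|=0.\]
So the areas converge jointly with the lines.

{\sc Step 4}. Since the starting points may depend on $N$, a diagonal argument shows that the joint law of two limiting lines is continuous in their starting points. Thus $(r,v)\mapsto X_{r,\cdot}(v)$ is continuous in probability, and it has a jointly measurable version. Finally, a strict reversal of the order of two lines between two fixed times is an open condition on the marginals. It has probability zero for the discrete lines, hence also in the limit.
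\end{proof}

\section{Convergence of the height process}\label{sec4}
\subsection{The discrete height process}
Let $x\in(0,\infty]$. Consider the planar genealogical forest of the first $[Nx]$ individuals at time $0$, or of all of them if $x=\infty$. We follow its contour from left to right at speed $2N$, and denote by $H^N(s)=H^{N,x}(s)$ the height at time $s$. If a tree is infinite, the exploration never leaves it. If the whole forest is explored in finite time, we put $H^N=0$ afterwards. The process studied in \cite{DP} is $H^{N,\infty}$, with the rates \eqref{rates}.

Fix $\bar s>0$, and let $\ell^N(t)$ be the mass of the individuals at level $t$ which have been visited by time $\bar s$. They are the leftmost individuals at that level, and their ancestors have been visited too. Since each edge is traversed at most twice, we have for $t\le t'$ and Borel $A\subset(0,\infty)$
\begin{equation}\label{ell}
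\ell^N(t')\le X^N_{t,t'}(\ell^N(t)),\qquad|\{s\le\bar s:H^N(s)\in A\}|\le\int_A\ell^N(t)dt\le2\bar s.
\end{equation}

\begin{lemma}\label{conf}
Let $\delta,\eps>0$.

(a) It is likely for large $T$ that $\int_T^\infty\ell^N(t)dt\le\delta$. Under $({\bf G})$, it is likely for large $T$ that $\ell^N(T)=0$.

(b) For $T>\eps$, it is likely for large $K$ that $\sup_{[\eps,T]}\ell^N\le K$.

(c) For $T>\eps$, it is likely for large $n$ that $\int_\eps^T(\ell^N(t)-X^N_t(n))^+dt\le\delta$.
\end{lemma}
\begin{proof}
Let $\gamma,R>0$, and let $U$ be uniform on $(0,\gamma)$ and independent of everything else. By \eqref{ell}, $\P(\ell^N(U)>R)\le2\bar s/(\gamma R)$. Outside this event,
\begin{equation}\label{dom}
\ell^N(t)\le X^N_{U,t}(R)\quad\text{for all }t\ge\gamma.
\end{equation}
Note that $X^N_{U,U+\cdot}(R)$ has the law of $X^N(R)$. For (a), take $R$ small, then $\gamma$ large, and use Lemma \ref{zero}. For (b), take $\gamma=\eps$, then $R$ large, and use Proposition \ref{flow}.

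For (c), let $\gamma<\eps$. When \eqref{dom} and the event in (b) hold, the integral in (c) is at most $e^K$ times
\[\int_\eps^T\big(e^{-X^N_t(n)}-e^{-X^N_{U,t}(R)}\big)^+dt.\]
As $N\to\infty$, the expectation of this quantity converges to the same expression for the limiting lines. Both $X_t(n)$ and $X_{U,t}(R)$ are at most $X_{U,t}(\infty)$. So, with $p(t)=\E e^{-X_t(\infty)}\in[0,1]$, the upper limit of that expression as $n\to\infty$ is at most
\[\E\int_\eps^T[p(t)-p(t-U)]dt\le\gamma.\]
It remains to choose $K$ large, $\gamma$ small, $R$ large and $n$ large.
\end{proof}

\subsection{Tightness}
For $0<\delta<1$ and $R>3$, let $\Omega(r,t,\delta,R)$ be the event that the discrete lines from $(r,3\delta)$ and $(r,R)$ stay within $\delta$ of $3\delta$ and $R$ during $[r,r+t]$. It is likely for small $t$, by Lemma \ref{short}. On this event, all the lines starting between these two stay in $[\delta,R+1]$ up to time $r+t$, so that Proposition \ref{coal} applies to each pair of neighbours among them.

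We shall also use the following fact. The time needed to explore the subtrees issued from a block of consecutive individuals is the area between the two lines which enclose that block.

\begin{proposition}\label{tightL}
The sequence $(H^N)$ is tight in $\LL$.
\end{proposition}
\begin{proof}
Fix $\bar s$, $\eps>0$ and $T>2\eps$. Call a time $s\le\bar s$ \emph{bad} if $\min_{[s,s+\rho]}H^N<H^N(s)-\eps$. Let $J^N_\rho(a)$ be the mass of the individuals at level $a$ which are visited at some bad time, and let $\Omega_R=\{\sup_{[\eps,T]}\ell^N\le R\}$.

{\sc Step 1}. We show that for $a\in[2\eps,T]$ and $R>3$,
\begin{equation}\label{bad}
\lim_{\rho\to0}\limsup_N\E(J^N_\rho(a);\Omega_R)=0.
\end{equation}
Choose $\delta$ small, and then $t\le\eps$ small, so that $\Omega'=\Omega(a-t,t,\delta,R)$ is likely. Group the individuals at level $a$ into families, according to their ancestor at level $a-t$. On $\Omega_R$, only the first $[NR]$ families can have been visited. Their masses are
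\[\Delta_j=X^N_{a-t,a}(j/N)-X^N_{a-t,a}((j-1)/N),\qquad j\le NR.\]
On $\Omega'$, the families with $j\le3\delta N$ have total mass at most $4\delta$. Applying Proposition \ref{coal}(a) to the others, we find $\eta>0$ such that $\E(\sum_j\Delta_j\wedge\eta;\Omega')\le5\delta$ for large $N$.

On $\Omega'$, at most $(R+1)/\eta$ families have a mass larger than $\eta$. For each of them, with right end $y$, consider the block enclosed by the lines from $(a,y-\eta/2)$ and $(a,y)$. Its mass is at most $\eta$. The clocks after time $a$ are independent of the families. So, by Lemma \ref{short}, it is likely for small $\rho$ that either $\Omega'$ fails, or each of these blocks takes more than $\rho$ to explore.

An individual of such a family which is not in the block is visited only before the block is explored. Moreover $H^N$ does not go below $a-t$ until the block is finished. If the block takes more than $\rho$, these visits are not bad. Thus, on $\Omega_R\cap\Omega'$ and outside an event of small probability, $J^N_\rho(a)\le\sum_j\Delta_j\wedge\eta$. Since $J^N_\rho(a)\le R$ on $\Omega_R$, \eqref{bad} follows.

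{\sc Step 2}. Let $G=(1-e^{-H^N})\1_{[0,\bar s]}$, as a function on $\R$. For $0\le r\le\rho$,
\begin{align*}
\frac12\int_\R|G(s+r)-G(s)|ds&=\int_\R(G(s)-G(s+r))^+ds\\
&\le\rho+2\eps\bar s+\int_{2\eps}^TJ^N_\rho(a)da+\int_T^\infty\ell^N(a)da.
\end{align*}
We choose $\eps$ small, $T$ and $R$ large, and $\rho$ small. By Lemma \ref{conf}(a),(b), \eqref{bad} and Fatou's lemma, the right side is then small in probability. The result follows from Lemma \ref{conf}(a) and Proposition \ref{A4}.
\end{proof}

\begin{proposition}\label{tightC}
Under $({\bf G})$, the sequence $(H^N)$ is tight in $\CC(\R_+)$.
\end{proposition}
\begin{proof}
Fix $\bar s,\eps>0$. As $H^N(0)=0$, it suffices to show that it is likely for small $\rho$ that $|H^N(s)-H^N(s')|\le3\eps$ for all $s,s'\le\bar s$ with $|s-s'|\le\rho$. An oscillation larger than $3\eps$ contains a crossing of some interval $[a,a+2\eps]$, with $a\in\{\eps,2\eps,\dots\}$. The excursions above $a$ correspond to the individuals at level $a$. By Lemma \ref{conf}(a),(b), we need only consider finitely many values of $a$, and individuals of rank at most $NR$, with $R$ fixed. We fix $a$ and $R>3$, and bound from below the duration of these crossings.

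{\sc Step 1}. Let $\mathcal Y=\{X^N_{a,a+\eps}(v):0\le v\le R\}$. Its maximum is tight, by Proposition \ref{flow}. We claim that its cardinality is tight too. For small $\delta$, it is likely that $X^N_{a,a+\eps}(3\delta)=0$, by Lemma \ref{zero}(b). For small $t\le\eps$, the event $\Omega(a,t,\delta,R)$ is likely. On these two events, $\#\mathcal Y-1$ is at most the number of pairs of neighbouring lines, started at time $a$ between $[3\delta N]/N$ and $R$, which stay in $[\delta,R+1]$ without meeting up to time $a+t$. By Proposition \ref{coal}(b), the expectation of this number is at most $NR\cdot C'/N=C'R$. This proves the claim.

{\sc Step 2}. The set $\mathcal Y$ is independent of the clocks after time $a+\eps$. By Step 1, Corollary \ref{merge}, Lemma \ref{short} and a union bound, the following is likely for small $\eta$ and then small $\rho$. For each $v\ge0$ such that $v$ or $v+\eta$ belongs to $\mathcal Y$, the lines from $(a+\eps,v)$ and $(a+\eps,v+\eta)$ meet by time $a+2\eps$, and enclose an area larger than $\rho$.

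Assume that this holds. Consider an individual of rank at most $NR$ at level $a$, which has descendants at level $a+2\eps$. Its descendants at level $a+\eps$ have the ranks in $(Ny,Ny']$, for some $y,y'\in\mathcal Y$. The lines from $(a+\eps,y)$ and $(a+\eps,y')$ are still distinct at time $a+2\eps$, so $y'>y+\eta$.

The block between $y$ and $y+\eta$ therefore consists of the leftmost of these descendants, and none of its subtrees reaches level $a+2\eps$. These subtrees are explored after the excursion above $a$ begins, and before it first reaches $a+2\eps$. Likewise, the subtrees of the block between $y'-\eta$ and $y'$ are explored after the last visit to $a+2\eps$, and before the excursion ends. Both crossings take more than $\rho$.
\end{proof}

\subsection{Identification of the limit and the main result}
Let $\mathcal T$ be the set of nonnegative $\CC^1$ functions with compact support in $\R_+\times(0,\infty)$.

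\begin{proposition}\label{ident}
We have $\int_0^\infty\Phi(s,H^{N,x}(s))ds\Rightarrow\xi^x_\Phi$, jointly for finitely many $\Phi\in\mathcal T$, and jointly with finitely many lines and their areas.
\end{proposition}
\begin{proof}
Let the functions $\Phi$ be supported by $[0,\bar s]\times[\eps,T]$. In the first two steps, $x$ is finite.

{\sc Step 1}. Let $(a,u)\in\Gamma^N_x$, with $Nu$ not an integer. Consider the individual of rank $[Nu]+1$ at level $a$, and let $i(r)$ be the rank of its ancestor at level $r<a$. Then $\{v>0:X^N_{r,a}(v)<u\}=(0,i(r)/N)$. Before its first visit to this individual, the contour covers the ancestral line once, and everything on its left twice. The time of that visit is thus
\[\frac1{2N}\Big(a+2\int_0^a(i(r)-1)dr+2NI^N_a(u)\Big)=\tau^N(a,u)-\frac a{2N},\]
an infinite value meaning that there is no visit. First visits are made while the slope $\dot H^N$ equals $2N$. A change of variables gives
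\[\int_0^\infty\Phi(s,H^N(s))\Big(1+\frac{\dot H^N(s)}{2N}\Big)ds=\int_{\Gamma^N_x}\Phi\Big(\tau^N(a,u)-\frac a{2N},a\Big)da\,du.\]
Differentiating $s\mapsto\int_0^{H^N(s)}\Phi(s,a)da$, we see that $|\int\Phi(s,H^N(s))\dot H^N(s)ds|\le\bar sT\|\partial_s\Phi\|_\infty$. Since $\int_0^TX^N_a(x)da$ is tight, it follows that $\int\Phi(s,H^N(s))ds-\xi^{N,x}_\Phi\to0$ in probability.

{\sc Step 2}. It is likely for large $K$ that $\sup_{t\le T}X^N_t(x)\le K$. Since lines do not cross, on this event $\xi^{N,x}_\Phi$ equals
\begin{equation}\label{box}
\int_0^T\!\!\int_0^K\1_{\{u<X^N_a(x)\}}\Phi\big(w^N(a,u)+I^N_a(u),a\big)du\,da,
\end{equation}
where $w^N(a,u)=\int_0^a\int_0^K\1_{\{X^N_{r,a}(v)<u\}}dv\,dr$. By Fubini's theorem, the same is a.s.\ true for the limiting lines. So it suffices to prove the joint convergence of the variables \eqref{box}, for fixed $K$.

Now $\Phi(w+I,a)$ is a continuous function of $(w,e^{-I},a)\in[0,KT]\times[0,1]\times[0,T]$. By uniform approximation, we may replace it by a polynomial in these variables. A product of variables \eqref{box} is then a finite sum of integrals, over finitely many points of $[0,T]\times[0,K]$. Up to bounded deterministic factors, each integrand is a product of terms
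\[\1_{\{u<X^N_a(x)\}},\qquad\1_{\{X^N_{r,a}(v)<u\}},\qquad e^{-I^N_a(u)}.\]
The limiting lines have no fixed time of discontinuity. For given $(r,a,v)$, the law of $X_{r,a}(v)$ has at most countably many atoms. Hence, for almost every choice of the points, Proposition \ref{flow} shows that these terms converge in law, jointly with any finite family of lines and areas. By dominated convergence, the mixed moments of the variables \eqref{box} converge, even after multiplication by a bounded continuous function of that family. As the variables are bounded, this proves the claim for finite $x$.

{\sc Step 3}. Let $x=\infty$. The processes $H^{N,\infty}$ and $H^{N,n}$ agree until the first $Nn$ trees have been explored, and the second one vanishes afterwards. Hence
\[0\le\int_0^\infty\big[\Phi(s,H^{N,\infty}(s))-\Phi(s,H^{N,n}(s))\big]ds\le\|\Phi\|_\infty\int_\eps^T(\ell^N(t)-X^N_t(n))^+dt.\]
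By monotone convergence, $\xi^n_\Phi\uparrow\xi^\infty_\Phi$, and $\xi^n_\Phi\le\bar s\|\Phi\|_\infty$ by the first two steps. The result follows from Lemma \ref{conf}(c).
\end{proof}

We can now state our main result.
\begin{theorem}\label{main}
Assume $({\bf H})$, \eqref{hypf}, $({\bf A})$, $({\bf B})$ and $({\bf C})$, and let $x\in(0,\infty]$.

(i) The height process $H^x$ defined by \eqref{defH} exists, and is a function of $(W,M)$. As $N\to\infty$, $H^{N,x}\Rightarrow H^x$ in $\LL$, jointly with any finite family of lines and their areas.

(ii) If $({\bf G})$ holds, then $H^x$ has a continuous version, and this joint convergence holds with $\CC(\R_+)$ in place of $\LL$.

(iii) Conversely, if $f(z)=O(z)$ as $z\to0$ and $(H^{N,x})$ is tight in $\CC(\R_+)$, then $({\bf G})$ holds.
\end{theorem}
\begin{proof}
{\sc Step 1}. Choose a sequence $(\Phi_k)$ in $\mathcal T$ which determines the Radon measures on $\R_+\times(0,\infty)$, and such that the indicator of each compact set is dominated by some $\Phi_k$. The map
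\[\Xi:h\mapsto\Big(\int_0^\infty\Phi_k(s,h(s))ds\Big)_{k\ge1}\]
is continuous and injective on $\LL$. By the Lusin--Souslin theorem, its range is Borel and its inverse is measurable. By Propositions \ref{tightL} and \ref{ident}, the sequence $\xi=(\xi^x_{\Phi_k})_k$ has the law of $\Xi(\tilde H)$, for any limit point $\tilde H$ of $(H^{N,x})$. So $\xi$ a.s.\ belongs to the range of $\Xi$, and $H^x=\Xi^{-1}(\xi)$ satisfies \eqref{defH}. Proposition \ref{ident} also identifies the joint law of $\tilde H$ with the lines and areas. This proves (i).

The map $\Xi$ is also continuous and injective on the nonnegative functions of $\CC(\R_+)$. The same argument, with Proposition \ref{tightC}, proves (ii).

{\sc Step 2}. Suppose that $|f(z)|\le\theta z$ on $[0,\delta]$ and that $({\bf G})$ fails. The function $s\mapsto N\sum_kq_N(k)(s^{k+1}-s)$ is convex, vanishes at $1$, and equals $e^{-\lambda/N}\psi_N(\lambda)$ at $s=e^{-\lambda/N}$. For large $N$ it is positive at $e^{-1}$, so that $\psi_N(\lambda)\ge e^{\lambda/N-1}\psi_N(N)$ for $\lambda\ge N$. By \eqref{super}, $\int_N^\infty d\lambda/\psi_N(\lambda)\le N/\psi_N(N)\to0$. Hence there is $\eps>0$ such that, for every large $A$, the function
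\[V_N(y)=\int_A^Ne^{-\lambda y}\frac{d\lambda}{\psi_N(\lambda)}\]
satisfies $\limsup_NV_N(0)>\eps$. We may assume that $\psi_N(\lambda)\ge\lambda$ for $\lambda\ge A$.

For $y\in E_N\cap[0,\delta]$, we have $(B_N+D_N)(y)\le2\theta N^2y^2$. As $\ee(w)\le w^2$ on $[-1,1]$, it follows that
\[\GG_NV_N(y)\le\int_A^Ne^{-\lambda y}\big[y\psi_N(\lambda)+\theta\lambda y+2\theta\lambda^2y^2\big]\frac{d\lambda}{\psi_N(\lambda)}\le1+3\theta.\]
Put $t=\eps/(4+12\theta)$. Let $0<\eta<x\wedge\delta$, and let $\sigma$ be the first time at which $X^N(\eta)$ exceeds $\delta$. Choose $A$ so large that $V_N(\eta/2)\le\eps/4$ for all large $N$. Dynkin's formula gives $V_N(0)\P(X^N_t(\eta)=0,\sigma>t)\le\eps/2$. Thus
\[\liminf_N\P(X^N_t(\eta)=0,\ \sigma>t)\le1/2.\]
Let $s>0$. By Lemma \ref{zero}(a), it is likely for small $\eta$ that $\sigma=\infty$ and $I^N_0(\eta)\le s$. If moreover $X^N_t(\eta)>0$, then $H^N$ reaches $t$ by time $s$. Therefore $\limsup_N\P(\sup_{[0,s]}H^N\ge t)\ge1/2$ for every $s>0$. Since $t$ does not depend on $s$, the sequence is not tight in $\CC(\R_+)$.
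\end{proof}

The limit satisfies a Ray--Knight theorem.
\begin{corollary}\label{RK}
On $(0,\infty)$, the occupation measure of $H^x$ up to time $s$ has the density
\[L_s(a)=|\{u\in(0,X_a(x)):\tau(a,u)\le s\}|.\]
For finite $y\le x$, a.s.\ on $\{I_0(y)<\infty\}$, we have $L_{I_0(y)}(a)=X_a(y)$ for almost every $a$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{defH}. On $\{I^N_0(y)<\infty\}$, for $\phi$ continuous with compact support in $(0,\infty)$,
\[\int_0^{I^N_0(y)}\phi(H^{N,x}(s))ds=\int_0^\infty\phi(a)X^N_a(y)da.\]
We pass to the limit with Theorem \ref{main}(i) and Skorohod's representation.
\end{proof}

With Remark \ref{examples}, we obtain two explicit cases.
\begin{corollary}
Consider the rates \eqref{rates}. Let $f$ be continuous, with $f(0)=0$ and $f(z)\le\theta(1+z)$. Then $H^{N,x}\Rightarrow H^x$ in $\CC(\R_+)$, for every $x\in(0,\infty]$, in each of the following cases.

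(a) $c>0$, and $\delta_N\to0$ at any speed.

(b) $\psi$ satisfies Grey's condition, $\delta_N=0$, and $f^+(z)=o(z^2\psi(1/z))$ as $z\to0$.
\end{corollary}
Case (a) contains the convergence proved in \cite{DP}, where $f\in\CC^1$ and $f'\le\theta$, and where the limit is identified with the process of \cite{LiPW}. Case (b) covers, for instance, stable branching with logistic interaction.

\subsection{On the assumptions concerning $f$}\label{sharp}
The almost everywhere continuity in \eqref{hypf} cannot be omitted. Take $\psi(\lambda)=\lambda^2$, the rates \eqref{rates} and a finite $x$. Let $f(z)=-z$ at dyadic rationals and $f(z)=0$ elsewhere. For $N=2^j$, the forest is the one associated with the interaction $-z$. For $N=3^j$, it is the one associated with $-z\1_{\{z\in\mathbb Z\}}$, whose limiting lines have no drift, by Lemma \ref{occ}. By Corollary \ref{RK}, the two limits of $H^N$ differ.

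When $c=0$, continuity of $f$ at $0$ cannot replace $({\bf B})$ in Theorem \ref{main}(ii). In the stable case, the exponent given by $({\bf B})$ is optimal.
\begin{proposition}
Let $\psi(\lambda)=\lambda^\alpha$, $1<\alpha<2$, and take the rates \eqref{rates} with $\delta_N=0$. For each $\gamma\in(0,2-\alpha)$ there is a bounded continuous $f$, smooth on $(0,\infty)$, with $0\le f(z)\le(2z)^\gamma$, such that $(H^{N,x})$ is not tight in $\CC(\R_+)$ for any $x$.
\end{proposition}
\begin{proof}
Fix an integer $n$ with $n(2-\alpha-\gamma)>1$. Let $0\le\phi\le1$ be smooth, equal to $1$ on $[1,n]$ and supported by $[1/2,n+1]$. Choose increasing integers $N_j$ such that the intervals $[1/(2N_j),(n+1)/N_j]$ are disjoint and $N_{j-1}N_j^{-\gamma}\to0$. Set $f(z)=\sum_jN_j^{-\gamma}\phi(N_jz)$.

Let $N=N_j$, $w=1/(2N_{j-1})$ and $Y=X^N(n/N)$. The drift of $Y$ is $f(Y)$, and $f\le N^{-\gamma}$ on $[0,w]$. So
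\[\P\Big(\sup_{t\le1}Y_t>w\Big)\le\frac{n/N+N^{-\gamma}}w\longrightarrow0.\]
Next, we have $q_N(-1)=N^{\alpha-1}$, $d^N_1=-d^N_{n+1}=N^{1-\gamma}$, and $d^N_i=0$ for $2\le i\le n$. Let $p=2nN^{\alpha+\gamma-2}$, which is at most $1/2$ for large $j$, and let $V(k/N)=p^{k\wedge(n+1)}$. For $1\le k\le n$,
\[\GG_NV(k/N)\le p^{k-1}\big(nN^{\alpha-1}-N^{1-\gamma}p/2\big)=0.\]
Moreover $\GG_NV((n+1)/N)\le(n+2)Np^n$, and $\GG_NV$ vanishes at all other points. Hence
\[\P(Y_1=0)\le\E V(Y_1)\le p^n+(n+2)Np^n\longrightarrow0.\]
With probability tending to one, one of the first $n$ trees therefore reaches level $1$, and $H^{N,x}$ reaches that level by time $\int_0^1Y_tdt\le w$. Since $w\to0$, tightness fails.
\end{proof}

We do not describe the possible limits when $({\bf B})$ fails. Strong cooperation at low densities can change the nature of the boundary point $0$; see Foucart and Rebotier \cite{FR}.

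\section{Appendix}
\subsection{Convergence of generators and stochastic equations}
For $\phi$ bounded and continuous on $[-1,\infty)$, of class $\CC^2$ near $0$, with $\phi(0)=0$, let
\[\Lambda[\phi]=-b\phi'(0)+c\phi''(0)+\int_0^\infty\big(\phi(z)-z\phi'(0)\1_{\{z\le1\}}\big)\mu(dz).\]
\begin{proposition}\label{A1}
Under $({\bf A})$, $\int\phi\,d\nu_N\to\Lambda[\phi]$ for each such $\phi$.
\end{proposition}
This is the classical criterion for the convergence of infinitely divisible laws \cite[Theorem 8.7]{Sato}, applied to the laws with Laplace transforms $e^{\psi_N}$ and $e^\psi$. These laws converge weakly because, after tilting by $e^{-y}$, their Laplace transforms converge near $0$. In the bounded case, $|\int\phi\,d\nu_N|\le C(|\phi'(0)|+\|\phi''\|_\infty)$, so the convergence is uniform on compact subsets of $\CC^2([-1,K])$.

The next statement combines the description of a semimartingale by its characteristics \cite[Theorem II.2.42]{JS} with the representation theorems for continuous martingales \cite{EKM} and for point processes \cite[Theorem II.7.4]{IW}.
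\begin{proposition}\label{A2}
In the bounded case, let $Y$ be c\`adl\`ag and adapted with values in $\R_+^n$. Let $Q$ be adapted and Lipschitz with a deterministic constant. Suppose that $Y^j=v_j$ and $Q^j=0$ on $[0,r_j]$, and that \eqref{mp} holds for all $F\in\CC_c^\infty(\R^n)$. Then an extension of the filtered space carries a pair $(W,M)$ such that each $Y^j$ satisfies \eqref{sde} from $(r_j,v_j)$, with $dQ^j_s$ in place of $f(Y^j_s)ds$.
\end{proposition}
We also use the Yamada--Watanabe theorem, in the general form given by Kurtz \cite{Ku}.
\begin{proposition}\label{A3}
If \eqref{sde} has a weak solution and pathwise uniqueness holds, then there is a measurable function of the noise which is a solution, and to which every solution is a.s.\ equal.
\end{proposition}

\subsection{A tightness criterion in $\LL$}
\begin{proposition}\label{A4}
A sequence $(h^N)$ of random elements of $\LL$ is tight if, for all $\bar s,\delta>0$, with $G^N=(1-e^{-h^N})\1_{[0,\bar s]}$,
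\begin{gather*}
\lim_{\rho\to0}\limsup_N\P\Big(\sup_{0\le r\le\rho}\|G^N(\cdot+r)-G^N\|_{L^1(\R)}>\delta\Big)=0,\\
\lim_{T\to\infty}\limsup_N\P\big(|\{s\le\bar s:h^N(s)>T\}|>\delta\big)=0.
\end{gather*}
\end{proposition}
\begin{proof}
By the Kolmogorov--Riesz compactness theorem, the first condition makes $(G^N)$ tight in $L^1(0,\bar s)$. By the second, every limit point is a.s.\ smaller than $1$ almost everywhere. On the set of $[0,1)$-valued functions, the map $G\mapsto-\log(1-G)$ is continuous for convergence in measure. The result follows, since $\bar s$ is arbitrary.
\end{proof}

\end{document}
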